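\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{contribution}{Contribution}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\CS}{\mathrm{CS}}

\title{Existence of 5/3-GMMS Allocations of Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider allocating indivisible chores to $n$ agents with additive disutilities under groupwise maximin share (GMMS) fairness, which requires the maximin share guarantee to hold inside every group of agents. Any allocation that is envy-free up to one chore (EF1) is $(2-1/n)$-GMMS. To our knowledge, no constant below $2$ was known, and even exact envy-freeness up to any chore (EFX) does not imply one. We prove that a $5/3$-GMMS allocation always exists. It can be chosen so that all agents but one are EF1 and the remaining agent is $5/3$-envy-free.

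Our proof builds on the method of Garg and Murhekar~\cite{GM25} for $2$-EFX, which starts from a price-supported allocation, redistributes the expensive chores, and performs an ordered sequence of chore swaps. We replace their swap by a partial swap, in which the envied agent keeps a piece of her bundle. We also prove a new fixed-point theorem that supplies the starting allocation these swaps need.
\end{abstract}

\section{Introduction}

The division of indivisible tasks among agents who find them unequally burdensome is a basic problem in fair division. A standard benchmark is the \emph{maximin share} (MMS)~\cite{Budish}, the disutility an agent can guarantee by splitting the chores into $n$ bundles and taking the worst one. This benchmark ignores how the other chores are distributed. An agent may therefore receive her MMS and still carry far more than the colleagues with whom she compares herself.

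Barman, Biswas, Krishnamurthy, and Narahari~\cite{BBKN} introduced \emph{groupwise maximin share} (GMMS) fairness to rule this out. An allocation of chores is $\alpha$-GMMS if, for every group of agents, the disutility of each member is at most $\alpha$ times her maximin share for dividing the group's chores among the group. Taking the group of all agents gives $\alpha$-MMS, and taking groups of size two gives $\alpha$-pairwise MMS (PMMS). For goods, the approximability of GMMS has been improved in a series of works~\cite{BBKN,AMN,CKMS,AKMS}.

For chores, the two extreme group sizes are fairly well understood: $13/11$-MMS allocations~\cite{HS} and $4/3$-PMMS allocations~\cite{BLLLT} always exist. For all groups at once, the best guarantee we know of is the elementary factor $2-1/n$. It holds because EF1 implies $(2-1/n)$-MMS~\cite{SCD} and is inherited by groups.

The usual tools do not improve on $2$. Algorithms for MMS typically reduce to instances in which all agents rank the chores alike. That reduction controls an agent's own disutility, but not her view of the other bundles. Stronger envy guarantees do not help either~\cite{SCD}. Suppose disutilities are identical, one agent holds two chores of disutility $n$, and every other agent holds $n$ unit chores. This allocation is EFX, yet the first agent has disutility $2n$ and maximin share $n+1$. We show that a constant below $2$ is nevertheless attainable.

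\begin{contribution}
Every chore division instance with additive disutilities admits a $5/3$-GMMS allocation.
\end{contribution}

The guarantee holds against a more demanding benchmark, the \emph{chore share} of Feige and Huang~\cite{FH}, evaluated in each group. Against that benchmark no constant below $3/2$ is possible (Remark~\ref{rem:cs}). Our allocations also have little envy.

\begin{contribution}
The $5/3$-GMMS allocation can be chosen so that at most one agent is not EF1, and that agent is $5/3$-envy-free. There is also an EF1 allocation in which all agents but at most one receive the $5/3$-GMMS guarantee.
\end{contribution}

Our starting point is the proof of Garg and Murhekar~\cite{GM25} that $2$-EFX allocations exist. They take the price-EF1 allocation of Mahara~\cite{Mahara}, set aside the high-priced chores, and redistribute these by round robin. An envious agent then takes the bundle she envies most and gives its owner her high-priced chore. This operation, the \emph{chore swap}, originates in~\cite{GMQ}. Afterwards she holds her own low-priced chores and an entire further bundle, so the factor $2$ is built into the swap.

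We keep this two-step plan and change both steps. In our swap, the envied agent keeps a \emph{reserve} of her own chores. The reserve reduces what the envious agent takes on, and it pads the high-priced chore, so that no light bundle is created. For this to work, every high-priced chore must come with low-priced chores from the start, and no agent may hold two high-priced chores. Price-EF1 allocations need not have either property. We call a starting point with these properties an \emph{anchored division}. Section~\ref{sec:framework} converts an anchored division into a $5/3$-GMMS allocation, and Section~\ref{sec:existence} proves that one exists.

The existence proof follows Mahara~\cite{Mahara} in combining a fixed point over agent weights with rounding on a forest. Counting an expensive chore only up to a cap is in the spirit of earning-restricted equilibria~\cite{GMQ}. The new feature is that an agent's earning requirement depends on the prices: it drops when the number of high-priced chores reaches her index.

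\subsection{Other Related Work}

\paragraph{Maximin Shares for Chores.}
Aziz, Rauchecker, Schryen, and Walsh~\cite{ARSW} showed that MMS allocations of chores may not exist and gave a factor-$2$ approximation. For a sufficiently large number of agents, $(1+\varepsilon)$-MMS allocations exist~\cite{LLTWZ}. This says nothing about small groups. Ezra and Garbuz~\cite{EG} proved a lower bound of $31/30$ for MMS, which applies to GMMS as well.

\paragraph{Chore Swaps.}
EFX allocations of additive chores need not exist~\cite{HT}. Swaps were used to obtain $4$-EFX~\cite{GMQ}, $2$-EFX~\cite{GM25}, and $(3+\varepsilon)$-EFX in polynomial time~\cite{Murhekar}. The last of these works also chooses the swap chores and their recipients through a variable price threshold. The $4/3$-PMMS result of Bei, Lin, Liu, Luan, and Tao~\cite{BLLLT}, which is the closest to ours in subject, likewise reassigns selected chores and then makes one pass of local exchanges.

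\paragraph{Simultaneous Guarantees.}
For goods, approximate MMS is compatible with EF1 and stronger envy notions~\cite{AR,AAM}. For chores, such combinations are known for restricted additive disutilities~\cite{LWZ}. For general additive chores, we are not aware of an earlier result combining a constant MMS ratio below $2$ with a constant approximation of EF1.

\section{Preliminaries}

\paragraph{Problem Instance.}
There are agents $N=[n]$ and chores $M=[m]$. Agent $i$ has disutility $d_{ij}\ge0$ for chore $j$, and $d_i(S)=\sum_{j\in S}d_{ij}$. An allocation $X=(X_1,\dots,X_n)$ is a partition of $M$ into possibly empty bundles. For $G\subseteq N$, we write $X_G=\bigcup_{h\in G}X_h$.

\paragraph{Fairness Notions.}
Let $\MMS_i(T,r)$ be the minimum, over partitions of $T\subseteq M$ into $r$ parts, of the largest disutility of a part for agent $i$. In an allocation $X$, agent $i$ is:
\begin{itemize}
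\item \emph{$\alpha$-GMMS} if $d_i(X_i)\le\alpha\cdot\MMS_i(X_G,|G|)$ for every group $G\ni i$;
\item \emph{$\alpha$-envy-free} if $d_i(X_i)\le\alpha\cdot d_i(X_h)$ for every $h\neq i$;
\item \emph{EF1} if $X_i=\emptyset$ or $d_i(X_i)-\max_{j\in X_i}d_{ij}\le d_i(X_h)$ for every $h\ne i$.
\end{itemize}
An allocation has one of these properties if every agent does. All of them are unaffected by \emph{scaling}, that is, by multiplying each $d_i$ by its own positive constant.

\paragraph{Chore Share.}
Let $x_1\ge x_2\ge\cdots$ be the disutilities of agent $i$ for the chores in $T$, padded with zeros. Her chore share~\cite{FH} is
\[
\CS_i(T,r)=\max\{\,x_1,\ d_i(T)/r,\ x_r+x_{r+1}\,\}.
\]
We have $\CS_i(T,r)\le\MMS_i(T,r)$. This is clear for the first two terms. For the third, two of any $r+1$ chores must lie in the same part.

We call agent $i$ \emph{safe} in $X$ if $d_i(X_i)\le\frac53\CS_i(X_G,|G|)$ for every group $G\ni i$. A safe agent is $5/3$-GMMS.

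\begin{lemma}\label{lem:safe}
Let $\lambda=\frac35d_i(X_i)$. Agent $i$ is safe in $X$ if one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item Some chore $j\in X_i$ has $d_{ij}\ge\lambda$.
\item Every $h\ne i$ has $d_i(X_h)\ge\lambda$, that is, $i$ is $5/3$-envy-free.
\item There are $\tau\ge y\ge0$ with $\tau+y\ge\lambda$ such that every bundle contains a chore of disutility at least $\tau$ for $i$, and $X_i$ contains a second chore of disutility at least $y$ for $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $G\ni i$, and let $T=X_G$ and $r=|G|$. Condition (a) gives $x_1\ge\lambda$. Condition (b) gives $d_i(T)\ge r\lambda$. Condition (c) gives $x_r\ge\tau$ and $x_{r+1}\ge y$.
\end{proof}

\paragraph{Prices.}
For prices $p\in\mathbb R_{>0}^m$, let $p(S)=\sum_{j\in S}p_j$. Let $p_{-1}(S)$ be the price of $S$ without a most expensive chore, with $p_{-1}(\emptyset)=0$.

\section{A Framework for Approximate-GMMS}\label{sec:framework}

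We first define the starting point and the swap. We then show how to order the swaps so that every agent ends up safe.

\paragraph{Initial Allocation.}
The starting point leaves the most expensive chores unallocated. It gives every other chore to an agent whose disutility for it equals its price.

\begin{definition}[Anchored division]\label{def:anchored}
An \emph{anchored division} consists of prices $p$, numbers $t\ge0$ and $\tau>0$, an integer $k\in\{0,\dots,n\}$, and a partition $M=H\sqcup S_1\sqcup\dots\sqcup S_n$ with $|H|=k$, such that the following hold after scaling the disutilities.
\begin{enumerate}[label=(\roman*)]
\item $d_{ij}\ge p_j$ for all $i,j$, with equality if $j\in S_i$.
\item $p_j\ge\tau$ for $j\in H$, and $p_j\le\tau$ for $j\notin H$.
\item Let $e_i=t$ for $i\le k$ and $e_i=3t$ for $i>k$. Then $p_{-1}(S_i)\le e_i\le p(S_i)$ for every $i$. However, agent $k$ may be declared \emph{exceptional}, in which case we require of her only that $t\le p(S_k)\le3t$.
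\item Either $\tau=2t$, or else $\tau>2t$, $k=n$, and no agent is exceptional.
\end{enumerate}
We call the chores in $H$ \emph{anchors}.
\end{definition}

By (i), $d_i(S)\ge p(S)$ for every set $S$, with equality if $S\subseteq S_i$. We use this throughout. The goal of this section is the following theorem.

\begin{theorem}\label{thm:framework}
Given an anchored division, one can compute in polynomial time:
\begin{enumerate}[label=(\arabic*)]
\item an allocation in which every agent is safe, every non-exceptional agent is EF1, and the exceptional agent, if any, is EF1 or $5/3$-envy-free;
\item an EF1 allocation in which every non-exceptional agent is safe.
\end{enumerate}
\end{theorem}

The main case is $\tau=2t$, which we assume until Section~\ref{sec:full}. Multiplying all prices and disutilities by a common constant, we take $t=1$ and $\tau=2$. Properties (ii) and (iii) then give
\begin{equation}\label{eq:ranges}
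1\le p(S_i)\le3\quad(i\le k),\qquad\qquad 3\le p(S_i)\le5\quad(i>k).
\end{equation}
Giving one anchor to each agent $i\le k$ would make every bundle worth at least $3$. An agent with $p(S_i)\le2$ would then be safe with any anchor, however much she dislikes it. The difficulty lies with the agents $i\le k$ who have $p(S_i)>2$. We call them \emph{heavy}.

\paragraph{Partial Chore Swaps.}
Every agent has a part of her bundle that is large enough to pad an anchor and small enough to keep her safe.

\begin{lemma}\label{lem:reserve}
For every agent $h$, one can efficiently find a \emph{reserve} $R_h\subseteq S_h$ with $1\le p(R_h)\le2$. If $h>k$, it can be chosen so that $p(S_h\setminus R_h)\ge3/2$.
\end{lemma}
\begin{proof}
If $S_h$ contains a chore of price at least $1$, let $R$ consist of that chore. Otherwise, add chores of $S_h$ to $R$ one at a time until $p(R)\ge1$. In both cases $1\le p(R)\le2$. We take $R_h=R$, unless $h>k$ and $p(S_h\setminus R)<3/2$. In that case $p(S_h)\ge3$ gives $p(S_h\setminus R)\ge1$ and $p(R)>3/2$, and we take $R_h=S_h\setminus R$.
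\end{proof}

\begin{definition}[Partial swap]
Suppose a heavy agent $i$ holds $S_i$, and an agent $\ell$ holds $X_\ell\supseteq R_\ell$. An \emph{$(i,\ell)$ partial swap} gives $S_i\cup(X_\ell\setminus R_\ell)$ to $i$ and leaves $R_\ell$ with $\ell$. Agent $\ell$ later receives an anchor in place of $i$.
\end{definition}

\paragraph{Ordering the Swaps.}
As in~\cite{GM25}, we must ensure that later steps do not spoil the guarantee of an agent who has already acted. Two rules achieve this. First, each heavy agent considers her least costly remaining anchor, which bounds her disutility for every anchor handed out later. Second, heavy agents act in non-decreasing order of $p(S_i)$, which bounds from below the price of every bundle that a later heavy agent builds.

\begin{algorithm}[t]
\caption{Computes a $5/3$-GMMS allocation from an anchored division with $t=1$, $\tau=2$}\label{alg:main}
\begin{algorithmic}[1]
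\State $X_i\gets S_i$ for all $i\in N$, and $Q\gets H$
\State Mark the agents $i>k$ as \emph{settled} and the non-heavy agents $i\le k$ as \emph{waiting}
\Statex \textit{Phase 1: Heavy agents}
\For{each heavy agent $i$, in non-decreasing order of $p(S_i)$}
  \State $j_i\gets\arg\min_{j\in Q}d_{ij}$ and $\lambda_i\gets\frac35\,d_i(S_i\cup\{j_i\})$
  \If{$d_{ij_i}<\lambda_i$ and some settled agent $h$ has $d_i(X_h)<\lambda_i$}
    \State $\ell\gets$ a settled agent minimizing $d_i(X_\ell)$
    \State $X_i\gets S_i\cup(X_\ell\setminus R_\ell)$, $X_\ell\gets R_\ell$, and change $\ell$ from settled to waiting
  \Else
    \State $X_i\gets S_i\cup\{j_i\}$ and $Q\gets Q\setminus\{j_i\}$
  \EndIf
  \State Mark $i$ as settled
\EndFor
\Statex \textit{Phase 2: Remaining anchors}
\State Give each waiting agent a distinct anchor from $Q$, arbitrarily
\State \Return $X$
\end{algorithmic}
\end{algorithm}

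\subsection{Algorithm Description and Analysis}

\paragraph{Algorithm Description.}
Algorithm~\ref{alg:main} maintains a pool $Q$ of unallocated anchors. At any time, each agent is settled, waiting for an anchor, or heavy and yet to act. On her turn, a heavy agent either takes her least costly anchor or performs a partial swap with the settled agent she envies most. The bundle of a settled agent changes only if she becomes waiting. A waiting agent remains waiting, and her bundle does not change until Phase~2.

\paragraph{Algorithm Analysis.}
We begin with the invariants of Phase~1.

\begin{lemma}\label{lem:invariants}
The following hold at the start of Phase~1 and after each of its iterations.
\begin{enumerate}[label=(\roman*)]
\item $|Q|$ equals the number of waiting agents plus the number of heavy agents yet to act.
\item Every waiting agent $h$ has $X_h\subseteq S_h$ and $1\le p(X_h)\le2$.
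\item Every settled agent $h$ has $X_h\supseteq S_h$, $p(X_h)\ge3$, and $p(X_h\setminus R_h)\ge3/2$. If she is heavy, then also $p(X_h)\ge p(S_h)+3/2$.
\end{enumerate}
Consequently, the algorithm returns an allocation, and every bundle in it has price at least $3$.
\end{lemma}
\begin{proof}
Initially the invariants follow from $|H|=k$, \eqref{eq:ranges}, and Lemma~\ref{lem:reserve}. In the iteration of agent $i$, either one anchor leaves $Q$ or one more agent becomes waiting, so (i) is preserved. A newly waiting agent holds her reserve, so (ii) is preserved.

Agent $i$ receives $S_i\cup Z$, where $Z$ is a single anchor or $Z=X_\ell\setminus R_\ell$ for a settled agent $\ell$. In either case $Z$ is disjoint from $S_i$ and $p(Z)\ge3/2$. Since $R_i\subseteq S_i$ and $p(S_i)>2$, invariant (iii) holds for $i$.

By (i), the pool is nonempty on each heavy agent's turn, and Phase~2 empties it. Phase~2 raises the price of each waiting agent's bundle to at least $1+2=3$.
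\end{proof}

The next lemma shows that a lower bound seen by a heavy agent on her turn remains valid at the end.

\begin{lemma}\label{lem:future}
Let $i$ be a heavy agent with $d_{ij_i}<\lambda_i$. Let $u_i$ be the minimum of $\lambda_i$ and the values $d_i(X_h)$ of all settled agents $h$ at the start of her turn. Then the final allocation satisfies $d_i(X_h)\ge u_i$ for every $h\ne i$.
\end{lemma}
\begin{proof}
Write $c=d_{ij_i}$ and $f=p(S_i)$, so that $\lambda_i=\frac35(c+f)$, $c\ge2$, and $f\le3$. The hypothesis $c<\lambda_i$ is equivalent to $c<\frac32f$, and hence $\lambda_i<\frac32f$. We consider three cases.
\begin{itemize}
\item Suppose $h$ ends as a waiting agent. Her anchor belonged to $Q$ on $i$'s turn, so it has disutility at least $c$ for $i$. Her other chores have price at least $1$. Since $c\ge2$,
\[
d_i(X_h)\ge c+1\ge\tfrac35(c+3)\ge\lambda_i\ge u_i.
\]
\item Suppose $h$ ends as a settled agent and was settled before $i$'s turn. Her bundle has not changed since then, so $d_i(X_h)\ge u_i$.
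\item Suppose $h$ ends as a settled agent and became settled after $i$'s turn. Then $h$ is heavy and $p(S_h)\ge f$. By Lemma~\ref{lem:invariants}(iii) and $f\le3$,
\[
d_i(X_h)\ge p(X_h)\ge f+\tfrac32\ge\tfrac32f>\lambda_i\ge u_i.\qedhere
\]
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:maincase}
Theorem~\ref{thm:framework} holds if $\tau=2t$.
\end{lemma}
\begin{proof}
Let $X$ be the output of Algorithm~\ref{alg:main}. By Lemma~\ref{lem:invariants}, $d_i(X_h)\ge3$ for all $i,h$. Hence an agent with disutility at most $5$ is safe by Lemma~\ref{lem:safe}(b). Likewise, an agent is EF1 if removing one chore brings her disutility to at most $3$. We consider four cases for an agent $i$.
\begin{itemize}
\item Suppose $i$ ends as a waiting agent. She holds an anchor of some disutility $c$, and other chores of total disutility at most $2$. Thus she is EF1. If $c\le3$, her disutility is at most $5$. If $c>3$, then $c>\frac35(c+2)$ and Lemma~\ref{lem:safe}(a) applies. So she is safe.

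\item Suppose $i>k$ and she ends as a settled agent. Then $X_i=S_i$, with $d_i(S_i)\le5$ and $p_{-1}(S_i)\le3$. She is safe and EF1.

\item Suppose $i$ is heavy, took $j_i$ on her turn, and ends as a settled agent. She is EF1 because $d_i(S_i)\le3$. Here $\lambda_i=\frac35d_i(X_i)$. If $d_{ij_i}\ge\lambda_i$, she is safe by Lemma~\ref{lem:safe}(a). Otherwise $u_i=\lambda_i$, since she did not swap. She is then safe by Lemmas~\ref{lem:future} and~\ref{lem:safe}(b).

\item Suppose $i$ is heavy, performed an $(i,\ell)$ partial swap, and ends as a settled agent. Then $u_i$ is her disutility for $\ell$'s bundle just before the swap, so $u_i\ge3$. The part she took has disutility $u_i-d_i(R_\ell)\le u_i-1$. Therefore
\[
d_i(X_i)\le p(S_i)+u_i-1\le u_i+2\le\tfrac53u_i.
\]
By Lemma~\ref{lem:future}, she is $5/3$-envy-free and hence safe. If she is not exceptional, then $p_{-1}(S_i)\le1$. Removing a most expensive chore of $S_i$ then leaves her with disutility at most $1+(u_i-1)=u_i$, so she is EF1.
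\end{itemize}
This proves part (1).

For part (2), modify the algorithm so that the exceptional agent, if she is heavy, always takes her anchor $j_i$. The proofs of Lemmas~\ref{lem:invariants} and~\ref{lem:future} do not depend on which branch a heavy agent takes. Thus the analysis of the other agents is unchanged. The exceptional agent now falls under the first or third case, so she is EF1.
\end{proof}

\subsection{One Anchor for Every Agent}\label{sec:full}

It remains to treat the case $\tau>2t$, in which $|H|=n$ and nobody is exceptional. Here a round robin suffices, because an anchor in every bundle makes Lemma~\ref{lem:safe}(c) available.

\begin{lemma}\label{lem:full}
Suppose $\tau>2t$. In non-increasing order of $p(S_i)$, let each agent $i$ pick her least costly remaining anchor $j_i$. Then every agent is safe and EF1 in the allocation $X_i=S_i\cup\{j_i\}$.
\end{lemma}
\begin{proof}
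Fix $i$, and let $c=d_{ij_i}$, $f=p(S_i)$, and $\lambda=\frac35(c+f)$. Let $y\le\tau$ be the highest price in $S_i$, with $y=0$ if $S_i$ is empty. Then $f\le t+y\le t+\tau$. Every bundle has price at least $t+\tau$, so $i$ is EF1.

If $c\ge\lambda$, Lemma~\ref{lem:safe}(a) applies. Assume $c<\lambda$. Then $c<\frac32f$, so $S_i\neq\emptyset$ and $\lambda<\frac32f$. If $\tau+y\ge\lambda$, Lemma~\ref{lem:safe}(c) applies. Assume therefore that $\tau+y<\lambda$. Then $y<\lambda/2$, and
\[
\lambda\le\tfrac35(c+t+y)<\tfrac35(c+t)+\tfrac3{10}\lambda,
\]
which gives $\lambda<c+t$.

If $h$ picks after $i$, then $d_{ij_h}\ge c$, so $d_i(X_h)\ge c+t>\lambda$. If $h$ picks before $i$, then $p(S_h)\ge f$. Since $f\le t+\tau\le2\tau$, we get $d_i(X_h)\ge\tau+f\ge\frac32f>\lambda$. Thus Lemma~\ref{lem:safe}(b) applies.
\end{proof}

Lemmas~\ref{lem:maincase} and~\ref{lem:full} together prove Theorem~\ref{thm:framework}.

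\section{Existence of 5/3-GMMS Allocations}\label{sec:existence}

We now state our main result.

\begin{theorem}\label{thm:main}
Every chore division instance with additive disutilities admits:
\begin{enumerate}[label=(\arabic*)]
\item an allocation in which every agent is safe, and every agent is EF1 except possibly one, who is $5/3$-envy-free;
\item an EF1 allocation in which all agents but at most one are safe.
\end{enumerate}
In particular, a $5/3$-GMMS allocation always exists.
\end{theorem}

Call an instance \emph{generic} if all $d_{ij}$ are positive and $\prod_{i,j}d_{ij}^{z_{ij}}\ne1$ for every nonzero $z\in\{-1,0,1\}^{n\times m}$. In logarithmic coordinates this excludes finitely many hyperplanes, so generic instances are dense. Theorem~\ref{thm:main} will follow from the next result.

\begin{theorem}\label{thm:anchored}
Every generic instance with $m>n$ has an anchored division.
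\end{theorem}

Throughout Sections~\ref{sec:prices} and~\ref{sec:rounding}, we fix such an instance and a number $\varepsilon>0$.

\subsection{Finding the Prices}\label{sec:prices}

Let $d_{\min}$ and $d_{\max}$ be the smallest and largest of the $d_{ij}$. Fix $\delta>0$ with $\delta d_{\max}<d_{\min}/n$, and let $t_{\max}=m(1+\delta)d_{\max}$. We work on the compact convex set $K=\Delta\times[0,t_{\max}]$, where $\Delta=\{w\in\mathbb R^n_{\ge0}:\sum_iw_i=1\}$.

At a point $(w,t)\in K$, the price of chore $j$ is
\[
p_j=\min_{i\in N}\,(w_i+\delta)\,d_{ij}>0.
\]
We say that $j$ is \emph{MPB} (minimum pain-per-buck) for each agent attaining this minimum. Let $q_1\ge\dots\ge q_m$ be the sorted prices, and let $q_0=\infty$. Each of $q_1,\dots,q_m$ is continuous in $w$, and $p(M)\le t_{\max}$.

Give agent $i$ the threshold $\theta_i=(2+i\varepsilon)t$. Since $q_i-\theta_i$ is non-increasing in $i$, there are integers $a,b\in\{0,\dots,n\}$ with
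\[
\{i\in N:q_i>\theta_i\}=[a],\qquad\{i\in N:q_i\ge\theta_i\}=[b].
\]
We have $a\le b\le a+1$. Indeed, $q_i-\theta_i$ is strictly decreasing if $t>0$, and $a=b=n$ if $t=0$. The integers $k$ with $a\le k\le b$ are exactly those $k\in\{0,\dots,n\}$ that satisfy
\begin{equation}\label{eq:admissible}
(k=0\ \text{ or }\ q_k\ge\theta_k)\qquad\text{and}\qquad(k=n\ \text{ or }\ q_{k+1}\le\theta_{k+1}).
\end{equation}

\begin{definition}[Cover]
A \emph{cover} at $(w,t)$ is an integer $k$ with $a\le k\le b$, together with a partition $M=H\sqcup S_1\sqcup\dots\sqcup S_n$, such that:
\begin{itemize}
\item $|H|=k$, and no chore outside $H$ is more expensive than a chore in $H$;
\item every chore in $S_i$ is MPB for $i$;
\item $p(S_i)\ge t$ for $i\le k$, and $p(S_i)\ge3t$ for $i>k$.
\end{itemize}
\end{definition}

A cover provides the lower bounds of Definition~\ref{def:anchored}. For the upper bounds, we control the chores that an agent cannot pass on.

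\begin{definition}[Overloaded agent]
A chore $j$ is \emph{private} to agent $i$ if it is MPB for $i$ alone and $p_j<q_b$. Let $\pi_i$ be the total price of the chores private to $i$. Agent $i$ is \emph{overloaded} if $\pi_i>3t$, or if $i\le a$ and $\pi_i>t$.
\end{definition}

Let $\Phi\subseteq K$ be the set of points that have a cover. Let $O_i\subseteq K$ be the set of points at which agent $i$ is overloaded.

\begin{lemma}\label{lem:sets}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item $\Phi$ is closed and contains every point with $t=0$.
\item Each $O_i$ is open in $K$ and contains no point with $t=t_{\max}$.
\item $\bigcap_{i\in N}O_i\subseteq\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix $k$ and a partition. By \eqref{eq:admissible}, they form a cover exactly when finitely many weak inequalities between continuous functions hold. So $\Phi$ is a finite union of closed sets. If $t=0$, take $k=n$, let $H$ consist of $n$ most expensive chores, and give every other chore to an agent for whom it is MPB.

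(ii) Fix a point of $O_i$. Strict inequalities persist in a small neighborhood of it. In that neighborhood, therefore, $a$ cannot decrease and $b$ cannot increase. A smaller index $b$ only weakens the condition $p_j<q_b$, so every chore private to $i$ stays private to $i$. The prices of these chores vary continuously, and hence $i$ stays overloaded. If $t=t_{\max}$, then $\pi_i\le p(M)\le t$, so $i$ is not overloaded.

(iii) Suppose all agents are overloaded. Take $k=a$, and let $H$ consist of $a$ most expensive chores. These have price at least $q_a\ge q_b$, so none is private. Give every other chore to an agent for whom it is MPB. Each agent then receives all her private chores. Their price exceeds $t$ if $i\le a$, and it exceeds $3t$ if $i>a$. Thus we have a cover.
\end{proof}

\begin{lemma}\label{lem:fixed}
Some point of $K$ has a cover and no overloaded agent.
\end{lemma}
\begin{proof}
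Let $g_0$ be the distance to $\Phi$, and for $i\in N$ let $g_i$ be the distance to $K\setminus O_i$. By Lemma~\ref{lem:sets}, these sets are nonempty and closed. So the functions are continuous, $g_0$ vanishes exactly on $\Phi$, and $g_i$ is positive exactly on $O_i$.

Let $g=\sum_{i\in N}g_i$. Consider the continuous map $(w,t)\mapsto(w',t')$ from $K$ to itself given by
\[
w_i'=\frac{w_i+g_i}{1+g},\qquad
t'=\text{the point of $[0,t_{\max}]$ nearest to }\ t+\min_{i\in N}g_i-g_0.
\]
By Brouwer's theorem it has a fixed point $(w,t)$. At this point, $g_i=w_ig$ for every $i\in N$.

Suppose $g>0$. Then agent $i$ is overloaded exactly when $w_i>0$. We claim that all weights are positive. Otherwise, choose $h$ with $w_h=0$ and $i$ with $w_i\ge1/n$. For every chore $j$,
\[
(w_i+\delta)d_{ij}>d_{\min}/n>\delta d_{hj}\ge p_j.
\]
So $\pi_i=0$ and $i$ is not overloaded, contrary to $w_i>0$. This proves the claim, and thus every agent is overloaded. Lemma~\ref{lem:sets} now gives $g_0=0$ and $t<t_{\max}$. Hence $t'>t$, a contradiction.

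Therefore $g=0$, and no agent is overloaded. The equality $t'=t$ then forces $g_0=0$ or $t=0$. In both cases $(w,t)\in\Phi$.
\end{proof}

\subsection{Choosing the Bundles}\label{sec:rounding}

\begin{lemma}\label{lem:rounding}
At a point given by Lemma~\ref{lem:fixed}, there is a cover $(k,H,S)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $p_{-1}(S_i)\le t$ for $i\le a$, and $p_{-1}(S_i)\le3t$ for $i>k$;
\item if $k=a+1$, then $q_k=\theta_k$ and $p(S_k)<3t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a cover with $k$ as small as possible, and fix its $k$ and $H$. Since $k\ge b-1$, every chore outside $H$ has price at most $q_b$.

Consider the bipartite graph on $N$ and $M\setminus H$ that joins each chore to the agents for whom it is MPB. Let $j_0,i_1,j_1,\dots,i_r,j_r$ be a walk with $r\ge1$ and no repeated edge. Then
\[
\frac{p_{j_0}}{p_{j_r}}=\prod_{s=1}^r\frac{d_{i_sj_{s-1}}}{d_{i_sj_s}}\ne1
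\]
by genericity. Hence the graph is a forest, and distinct chores in the same tree have distinct prices. In particular, each tree contains at most one chore of price $q_b$. Root each tree at that chore if there is one, and at an arbitrary agent otherwise. Every non-root chore then has price below $q_b$.

Among the covers with this $k$ and $H$, choose one that maximizes the sum, over chores outside $H$, of the depth of the chore's owner.

(i) Let $i\le a$ or $i>k$. Put $e_i=t$ in the first case and $e_i=3t$ in the second. This is the lower bound that a cover requires of $i$. Moreover $\pi_i\le e_i$, since $i$ is not overloaded.

Suppose $S_i$ contains a child $j$ of $i$ that is not a leaf. Giving $j$ to one of its own children increases the sum of depths, so the result is not a cover. The only condition that can fail is the lower bound for $i$. Hence $p_{-1}(S_i)\le p(S_i\setminus\{j\})<e_i$.

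Otherwise, every chore in $S_i$, apart from possibly the parent of $i$, is a leaf below $i$. Such a chore is MPB for $i$ alone and has price below $q_b$, so it is private to $i$. Hence $p_{-1}(S_i)\le\pi_i\le e_i$.

(ii) If $k=a+1$, then $k=b>a$, so $q_k=\theta_k$. Suppose $p(S_k)\ge3t$. Remove a cheapest chore from $H$ and give it to an agent for whom it is MPB. The result is a cover with parameter $k-1=a$, contradicting the choice of $k$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:anchored}]
Apply Lemma~\ref{lem:rounding} for a sequence of values $\varepsilon\to0$. The set $K$ does not depend on $\varepsilon$. So we may pass to a subsequence on which $(w,t)$ converges and $(a,k,H,S)$ is constant.

Take the prices at the limit point, and scale each $d_i$ by $w_i+\delta$. Declare agent $k$ exceptional if $k=a+1$. The MPB conditions and all weak inequalities pass to the limit. This gives properties (i) and (iii) of Definition~\ref{def:anchored}. In the limit we also have the following:
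\begin{itemize}
\item $H$ consists of $k$ most expensive chores;
\item $q_k\ge2t$ if $k\ge1$, and $q_{k+1}\le2t$ if $k<n$, by \eqref{eq:admissible};
\item $q_k=2t$ if agent $k$ is exceptional.
\end{itemize}
Set $\tau=2t$ if $k<n$, and $\tau=q_n$ if $k=n$. In both cases $\tau\ge2t$ and property (ii) holds. Also $\tau\ge q_{k+1}>0$. If $\tau>2t$, then $k=n$ and $q_n>2t$, so nobody is exceptional. This is property (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m\le n$, give each agent at most one chore. Every agent is then EF1 and safe. If $m>n$ and the instance is generic, apply Theorems~\ref{thm:anchored} and~\ref{thm:framework}.

An arbitrary instance with $m>n$ is a limit of generic ones. There are finitely many allocations and finitely many agents. So, for each of (1) and (2), a single allocation works along a subsequence, with the same choice of the one agent who may be excepted. For a fixed allocation, being safe, EF1, or $5/3$-envy-free is a system of weak inequalities between continuous functions of the disutilities. These inequalities persist in the limit.
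\end{proof}

\begin{remark}\label{rem:cs}
The chore share $\CS_i(T,r)$ is also a lower bound on the AnyPrice share of $T$ with entitlement $1/r$~\cite{FH}. Hence Theorem~\ref{thm:main} gives the same factor $5/3$ for the AnyPrice share in every group.

For the chore share itself, no constant below $3/2$ is possible. With $2n+1$ unit chores, the chore share for the group of all agents is $2+1/n$, while some agent must receive three chores.
\end{remark}

\section{Discussion}

We have shown that a constant factor below $2$ can be guaranteed for groupwise maximin share fairness of additive chores, for any number of agents. The proof uses the chore-swap method of~\cite{GM25}, with partial swaps and a new starting allocation.

Three questions remain open. First, we do not determine the optimal factor. It lies between $31/30$~\cite{EG} and $5/3$ for GMMS, and between $3/2$ and $5/3$ for the groupwise chore share. Second, our result is existential. The procedures of Section~\ref{sec:framework} run in polynomial time, but we obtain the anchored division from Brouwer's theorem. Third, Theorem~\ref{thm:main} falls one agent short of combining exact EF1 with $5/3$-GMMS. An anchored division without an exceptional agent would give both guarantees to everyone.

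\begin{thebibliography}{99}\small

\bibitem{AAM} H.~Akrami, A.~Ashuri, and K.~Mehlhorn. Polynomial algorithms for simultaneous share-based and envy-based guarantees. arXiv:2610.15437, 2026.

\bibitem{AR} H.~Akrami and N.~Rathi. Achieving maximin share and EFX/EF1 guarantees simultaneously. In \emph{AAAI}, 2025.

\bibitem{AKMS} G.~Amanatidis, A.~Korfiati, E.~Markakis, and C.~Santorinaios. Improved approximation guarantees for groupwise maximin share fairness. arXiv:2606.04731, 2026.

\bibitem{AMN} G.~Amanatidis, E.~Markakis, and A.~Ntokos. Multiple birds with one stone: Beating 1/2 for EFX and GMMS via envy cycle elimination. \emph{Theoretical Computer Science}, 2020.

\bibitem{ARSW} H.~Aziz, G.~Rauchecker, G.~Schryen, and T.~Walsh. Algorithms for max-min share fair allocation of indivisible chores. In \emph{AAAI}, 2017.

\bibitem{BBKN} S.~Barman, A.~Biswas, S.~K. Krishnamurthy, and Y.~Narahari. Groupwise maximin fair allocation of indivisible goods. In \emph{AAAI}, 2018.

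\bibitem{BLLLT} X.~Bei, Z.~Lin, S.~Liu, R.~Luan, and B.~Tao. Fair in pairs? The limits of pairwise maximin shares. arXiv:2609.10493, 2026.

\bibitem{Budish} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 2011.

\bibitem{CKMS} B.~R. Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa. A little charity guarantees almost envy-freeness. \emph{SIAM Journal on Computing}, 2021.

\bibitem{EG} T.~Ezra and T.~Garbuz. Improved impossibility bounds for maximin share allocations. arXiv:2609.15085, 2026.

\bibitem{FH} U.~Feige and X.~Huang. On picking sequences for chores. In \emph{EC}, 2023.

\bibitem{GM25} J.~Garg and A.~Murhekar. Existence of 2-EFX allocations of chores. arXiv preprint, July 2025.

\bibitem{GMQ} J.~Garg, A.~Murhekar, and J.~Qin. Constant-factor EFX exists for chores. In \emph{STOC}, 2025.

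\bibitem{HT} W.~He and B.~Tao. EFX for additive chores: Nonexistence, Pareto incompatibility, and bi-valued existence. arXiv:2606.08872, 2026.

\bibitem{HS} X.~Huang and E.~Segal-Halevi. A reduction from chores allocation to job scheduling. In \emph{EC}, 2023.

\bibitem{LLTWZ} Z.~Lin, S.~Liu, B.~Tao, X.~Wu, and Y.~Zhang. $(1-\varepsilon)$-MMS allocations. arXiv:2611.33052, 2026.

\bibitem{LWZ} Z.~Lin, X.~Wu, and S.~Zhou. Allocating chores with restricted additive costs: Achieving EFX, MMS, and efficiency simultaneously. arXiv:2603.17270, 2026.

\bibitem{Mahara} R.~Mahara. Existence of fair and efficient allocation of indivisible chores. In \emph{SODA}, 2026.

\bibitem{Murhekar} A.~Murhekar. A polynomial-time algorithm for constant-factor EFX allocations of chores. arXiv:2611.21387, 2026.

\bibitem{SCD} A.~Sun, B.~Chen, and X.~V. Doan. Fairness criteria for allocating indivisible chores: Connections and efficiencies. arXiv:2101.07435, 2021.

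\end{thebibliography}
\end{document}
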